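\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bi}{\mathrm{Bi}}

\begin{document}
\title[Large components via mean square degrees]{Large components in random hypergraphs\\ via mean square degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cooley, Kang and Person on the phase transition for $j$-tuple-connected components in random $k$-uniform hypergraphs. The original proof rests on a bound for the maximum degrees of the family of $j$-sets found by a search process. We show that it is enough to bound a sum of squared degrees, and that such a bound follows from a single variance computation.

The argument also widens the range of the theorem. At $1+\eps$ times the threshold it yields a component containing $\Omega(\eps n^j)$ $j$-sets whenever $\eps=\omega(n^{-1}+n^{-j/3})$. For $j\ge4$ the order of the term $n^{-1}$ cannot be improved.
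\end{abstract}

\maketitle

\section{Introduction}

\subsection{The giant component in random graphs}
Erd\H{o}s and R\'enyi~\cite{ER60} showed that the largest component of $G(n,p)$ grows from logarithmic to linear size as $np$ passes~$1$. By the work of Bollob\'as~\cite{Bol84} and {\L}uczak~\cite{Luc90}, the change is already visible at $p=(1+\eps)/n$ with $\eps\to0$ and $\eps^3n\to\infty$. There the largest component has $(2+o(1))\eps n$ vertices asymptotically almost surely (a.a.s.), that is, with probability $1-o(1)$ as $n\to\infty$. Krivelevich and Sudakov~\cite{KS13} found a very simple explanation for the existence of a large component: a search which finished a component at a late stage would have made too many queries for the number of edges it had found.

\subsection{The giant component in random hypergraphs}
Let $H^k(n,p)$ be the hypergraph on $[n]=\{1,\dots,n\}$ in which each $k$-set is an edge with probability $p$, independently of all others. Fix $1\le j\le k-1$, and call two $j$-sets \emph{adjacent} if some edge contains both. The components of the resulting graph on $\binom{[n]}{j}$ are the \emph{$j$-tuple-connected components}, or simply \emph{components}, of the hypergraph. The \emph{size} of a component is the number of $j$-sets in it. All implicit constants below depend only on $k$ and $j$.

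For $j=1$ the threshold is due to Schmidt-Pruzan and Shamir~\cite{SPS85}, and much finer results are known; see for example~\cite{KL02,BR12}. For general $j$, Cooley, Kang and Person located it at
\[
p_{k,j}:=\frac{(k-j)!}{\binom kj-1}\,n^{j-k}.
\]

\begin{theorem}[\cite{CKP}]\label{thm:old}
Let $\eps=\eps(n)\in(0,1]$. If $p=(1-\eps)p_{k,j}$, then a.a.s.\ all components of $H^k(n,p)$ have size $O(\eps^{-2}\log n)$. If $p=(1+\eps)p_{k,j}$ and $\eps=\omega(n^{\delta-1}+n^{-j/3})$ for a constant $\delta\in(0,1)$, then a.a.s.\ some component has size $\Omega(\eps n^j)$.
\end{theorem}

Most of their proof is devoted to the \emph{bounded degree lemma}, according to which no set of fewer than $j$ vertices lies in too many of the $j$-sets found by a search. It is proved using tail estimates for auxiliary branching processes, union bounds over all small sets, and a simultaneous induction over time for three kinds of contribution to the degrees.

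Cooley, Kang and Koch~\cite{CKK18} used this lemma to find the asymptotic size of the largest component. Their shorter proof~\cite{CKK19} again establishes maximum degree bounds, and assumes $\eps^2n^{1-\delta}\to\infty$. For constant $\eps$ the asymptotic size was found by Lu and Peng~\cite{LP}, and the case $(k,j)=(3,2)$ was recently treated through local weak convergence by Dhara and Kang~\cite{DK26}.

\subsection{Intuition: which degrees matter?}
Throughout the paper we write
\[
c:=\binom kj-1,\qquad D:=\binom{n-j}{k-j},\qquad \lambda:=cDp .
\]
A $j$-set lies in $D$ potential edges, each of which contains $c$ further $j$-sets, so $\lambda$ is the initial growth rate of a search. Since $cDp_{k,j}=\prod_{i=j}^{k-1}(1-i/n)$, we have
\begin{equation}\label{eq:rate}
1-k^2/n\le cDp_{k,j}\le 1-j/n .
\end{equation}

The search is slowed down by $k$-sets which contain two discovered $j$-sets. Only the total number of these matters. This is a count of pairs, so it is governed by a sum of squared degrees, and a few large degrees do no harm. The random fluctuations of the degrees then enter only through their sum of squares, whose expectation is at most a constant times the number of discovered $j$-sets. This leads to the following result.

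\begin{theorem}\label{thm:main}
Let $1\le j\le k-1$ be fixed and let $\eps=\eps(n)\in(0,1]$.
\begin{enumerate}
\item[(a)] If $p\le(1-\eps)p_{k,j}$, then a.a.s.\ all components of $H^k(n,p)$ have size $O(\eps^{-2}\log n)$.
\item[(b)] If $p\ge(1+\eps)p_{k,j}$, $\eps n\to\infty$ and $\eps^3n^j\to\infty$, then a.a.s.\ $H^k(n,p)$ has a component of size $\Omega(\eps n^j)$.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:old} and allows $\delta=0$ there. (For $\eps>1$ the supercritical conclusion is understood in~\cite{CKP} as $\Omega(n^j)$, which is the case $\eps=1$ of~(b).) The only probabilistic tools in the proof of~(b) are the inequalities of Markov and Kolmogorov, each applied once. It needs no branching processes, no exponential tail bounds, no union bound over sets of vertices and no induction over time for the degrees.

\subsection{Ideas taken from earlier work}
Our search is a stripped-down form of Algorithm~2 of~\cite{CKP}, and the final count of queries follows~\cite{KS13,CKP}. The division into new starts, branchings and jumps comes from~\cite{CKP}, as does the observation that the growth around a fixed non-empty set is subcritical. This observation also appears in~\cite{LP}, and in~\cite{CKK19} it gives a linear recursion for the maximum degrees of successive generations. Martingales are a familiar tool for exploration processes~\cite{NP10,BR12}, and the proof of~(a) is the standard one (cf.~\cite{CKK18,LP}). Our contribution is to replace the bounded degree lemma by the mean square estimate of Lemmas~\ref{lem:noise} and~\ref{lem:degrees}.

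\section{Exploration of random hypergraphs via single queries}

\subsection{The exploration algorithm}\label{sec:algorithm}
Let $m$ be an integer with $c\le m\le\frac12\binom nj$. We grow families $\emptyset=S_0\subseteq S_1\subseteq\cdots$ of $j$-sets. If $|S_{t-1}|\ge m$, then step $t$ does nothing. Otherwise it is of one of the following two types.
\begin{itemize}
\item \textbf{Query.} If some unqueried $k$-set contains exactly one member of $S_{t-1}$, take the lexicographically first such set $K$ and call that member its \emph{parent}. Reveal whether $K$ is an edge. If it is, add the other $c$ $j$-subsets of $K$ to the family.
\item \textbf{New start.} If there is no such $k$-set, add one $j$-set chosen uniformly at random from outside $S_{t-1}$.
\end{itemize}
After $T:=\binom nk+m$ steps the process has finished, and the final family $S:=S_T$ satisfies $m\le|S|\le2m$. For $L\subseteq[n]$, the \emph{degree} $d(L)$ is the number of members of $S$ containing $L$. In particular $d(\emptyset)=|S|$. We set
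\[
\Phi_\ell:=n^\ell\sum_{|L|=\ell}d(L)^2,\qquad \Phi:=\Phi_0+\dots+\Phi_{j-1}.
\]
The first step is a new start, so there is a last new start. Let it be step $\tau+1$.

\begin{lemma}\label{lem:search}
The family $S\setminus S_\tau$ lies in one component, and at least $D|S_\tau|-n^{k-2j}\Phi$ of the first $\tau$ steps are queries.
\end{lemma}

\begin{proof}
Since step $\tau+1$ is a new start, every $k$-set containing exactly one member of $S_\tau$ is queried in the first $\tau$ steps. Hence no later query has its parent in $S_\tau$. Each $j$-set added after step $\tau+1$ is therefore adjacent to an earlier member of $S\setminus S_\tau$, which proves the first claim.

There are $D|S_\tau|$ pairs $(J,K)$ in which $J\in S_\tau$ and $K$ is a $k$-set containing $J$. For the second claim it suffices to show that in at most $n^{k-2j}\Phi$ of these pairs $K$ contains another member $J'$ of $S_\tau$. The set $L=J\cap J'$ has fewer than $j$ elements. Given $L$, there are at most $d(L)^2$ choices for $(J,J')$, and then at most $n^{k-2j+|L|}$ choices for $K\supseteq J\cup J'$ (none if the exponent is negative). Summing over $L$ gives $n^{k-2j}\Phi$.
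\end{proof}

\subsection{Martingales}
Let $\cF_t$ be the $\sigma$-algebra generated by the first $t$ steps. The type of step $t$ and the set queried in it, if any, are determined by $\cF_{t-1}$. As no set is queried twice, the queried set is an edge with conditional probability~$p$.

For $|L|<j$, let $x_t(L)$ be the number of $j$-sets containing $L$ which are added in step $t$, so that $0\le x_t(L)\le c$. Define
\[
a_t(L):=\EE\bigl(x_t(L)\mid\cF_{t-1}\bigr),\qquad
M_t(L):=\sum_{i\le t}\bigl(x_i(L)-a_i(L)\bigr).
\]
Then $(M_t(L))_{t=0}^T$ is a martingale starting at $0$, and
\begin{equation}\label{eq:decomposition}
d(L)=M_T(L)+\sum_{t\le T}a_t(L).
\end{equation}

\subsection{Tail bounds}
Besides Markov's inequality we use two textbook facts. The first is the Chernoff bound~\cite[Theorem~2.1]{JLR}: if $X$ is binomial with mean $\mu$ and $u>0$, then
\begin{equation}\label{eq:chernoff}
\Pr(X\ge\mu+u)\le\exp\left(-\frac{u^2}{2(\mu+u/3)}\right).
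\end{equation}
The second is Kolmogorov's inequality for martingales~\cite[Section~4.4]{Dur}: if $(M_t)_{t=0}^T$ is a square-integrable martingale and $u>0$, then
\begin{equation}\label{eq:kolmogorov}
\Pr\Bigl(\max_{t\le T}|M_t|\ge u\Bigr)\le \EE\bigl(M_T^2\bigr)/u^2 .
\end{equation}

\section{Before the phase transition}

If $p\le(1-\eps)p_{k,j}$, then $\lambda\le1-\eps$ by~\eqref{eq:rate}. Thus Theorem~\ref{thm:main}(a) follows from the next lemma.

\begin{lemma}\label{lem:sub}
If $\lambda\le1-\eta$ with $\eta=\eta(n)\in(0,1]$, then a.a.s.\ all components of $H^k(n,p)$ have size at most $s:=\lceil2ck\eta^{-2}\log n\rceil$.
\end{lemma}

\begin{proof}
Reveal the component of a fixed $j$-set by ordinary breadth-first search. That is, process the discovered $j$-sets in turn, each time querying all unqueried $k$-sets which contain the current one and discovering all $j$-subsets of the edges found.

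Suppose that the component has more than $s$ members. Then processing the first $s$ of them takes at most $sD$ queries and discovers at least $s$ new $j$-sets, so it finds at least $s/c$ edges. The answers to successive queries are independent trials with success probability $p$, so this has probability at most $\Pr(\Bi(sD,p)\ge s/c)$. Apply~\eqref{eq:chernoff} with $\mu=\lambda s/c$ and $u=s/c-\mu\ge\eta s/c$. As $\mu+u/3\le s/c$, the probability is at most $\exp(-\eta^2s/(2c))\le n^{-k}$. There are only $\binom nj=o(n^k)$ choices for the initial $j$-set.
\end{proof}

\section{After the phase transition}

\subsection{Parameters}
We now prove Theorem~\ref{thm:main}(b). Adding edges cannot shrink the largest component, and replacing $\eps$ by $\eps/c$ only changes the implicit constant. We may therefore assume that $p=(1+\eps)p_{k,j}$ and $\eps\le1/c$. By~\eqref{eq:rate} and $\eps n\to\infty$, for large $n$ we have
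\begin{equation}\label{eq:parameters}
1+\frac\eps2\le\lambda\le1+\frac1c,\qquad cp\le2k!\,n^{j-k},\qquad \binom nj\ge\frac{n^j}{k!}.
\end{equation}
We run the algorithm of Section~\ref{sec:algorithm} with
\[
m:=\lfloor\gamma\eps n^j\rfloor,
\]
where the constant $\gamma\in(0,1/(2k!)]$ will be fixed in Section~\ref{sec:end}. For large $n$ we have $c\le m\le\frac12\binom nj$, as required. By Lemma~\ref{lem:search}, it is enough to show that a.a.s.\ $|S_\tau|\le m/2$.

\subsection{The probabilistic lemma}
The following lemma contains the only probability estimates that we need.

\begin{lemma}\label{lem:noise}
A.a.s.\ both of the following hold:
\begin{align}
\max_{t\le T}|M_t(\emptyset)|&\le\eps m/8,\label{eq:good1}\\
\sum_{|L|<j}n^{|L|}M_T(L)^2&\le m^2.\label{eq:good2}
\end{align}
\end{lemma}

\begin{proof}
Martingale increments are orthogonal and $0\le x_t(L)\le c$, so
\[
\EE\bigl(M_T(L)^2\bigr)=\sum_{t\le T}\EE\bigl((x_t(L)-a_t(L))^2\bigr)\le\sum_{t\le T}\EE\bigl(x_t(L)^2\bigr)\le c\,\EE\bigl(d(L)\bigr).
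\]
Each member of $S$ has $2^j$ subsets, so $\sum_Ld(L)\le2^{j+1}m$, and hence
\[
\sum_{|L|<j}\EE\bigl(M_T(L)^2\bigr)\le2^{j+1}cm .
\]
By~\eqref{eq:kolmogorov}, the probability that \eqref{eq:good1} fails is $O(1/(\eps^2m))$, which tends to $0$ because $\eps^3n^j\to\infty$. By Markov's inequality, the probability that \eqref{eq:good2} fails is $O(n^{j-1}/m)$, which tends to $0$ because $\eps n\to\infty$.
\end{proof}

\subsection{Bounding the mean square degrees}

\begin{lemma}\label{lem:degrees}
There is a constant $C=C(k,j)\ge1$, independent of $\gamma$, such that \eqref{eq:good2} implies $\Phi\le Cm^2$.
\end{lemma}

\begin{proof}
Let $L$ be an $\ell$-set with $1\le\ell<j$. We split the sum $\sum_ta_t(L)$ in~\eqref{eq:decomposition} into three parts and estimate each using~\eqref{eq:parameters}.

\emph{New starts.} There are at most $d(\emptyset)$ of these. Each chooses among at least $\frac12\binom nj$ sets, of which at most $n^{j-\ell}$ contain $L$. Together they contribute at most $2k!\,n^{-\ell}d(\emptyset)$.

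\emph{Queries whose parent contains $L$ (branchings).} There are at most $D\,d(L)$ of these. Since $L\ne\emptyset$ and $j<k$, the queried set has a $j$-subset which does not contain $L$, and this subset is not the parent. Thus $a_t(L)\le(c-1)p$, and these steps contribute at most
\[
(c-1)pD\,d(L)=(1-1/c)\lambda\,d(L)\le(1-c^{-2})\,d(L).
\]

\emph{Queries whose parent does not contain $L$ (jumps).} Fix $I\subsetneq L$ and consider the parents $J$ with $J\cap L=I$, of which there are at most $d(I)$. We have $a_t(L)=0$ unless the queried set contains $J\cup L$, which leaves at most $n^{k-j-\ell+|I|}$ queries for each $J$. Each of these has $a_t(L)\le cp\le2k!\,n^{j-k}$. The contribution for this $I$ is therefore at most $2k!\,n^{|I|-\ell}d(I)$.

We insert these bounds into~\eqref{eq:decomposition} and move the term $(1-c^{-2})\,d(L)$ to the left-hand side. This gives
\[
d(L)\le4k!\,c^2\Bigl(|M_T(L)|+\sum_{I\subsetneq L}n^{|I|-\ell}d(I)\Bigr).
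\]
The bracket has $2^\ell$ terms. With $B:=2^j(4k!\,c^2)^2$, the Cauchy--Schwarz inequality yields
\[
n^\ell d(L)^2\le B\Bigl(n^\ell M_T(L)^2+\sum_{I\subsetneq L}n^{2|I|-\ell}d(I)^2\Bigr).
\]
Now sum over all $\ell$-sets $L$. Each $I$ lies in at most $n^{\ell-|I|}$ of them, so by~\eqref{eq:good2},
\[
\Phi_\ell\le B\bigl(m^2+\Phi_0+\dots+\Phi_{\ell-1}\bigr).
\]
Since $\Phi_0=|S|^2\le4m^2$, it follows by induction that $m^2+\Phi_0+\dots+\Phi_\ell\le5(1+B)^\ell m^2$ for $0\le\ell<j$. Thus we may take $C:=5(1+B)^{j-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:end}
Set $\gamma:=1/(16k!\,C)$. By Lemma~\ref{lem:noise} we may assume that \eqref{eq:good1} and~\eqref{eq:good2} hold. Then \eqref{eq:parameters} and Lemma~\ref{lem:degrees} give
\[
cp\,n^{k-2j}\Phi\le2k!\,Cm^2n^{-j}\le\eps m/8 .
\]
Every query has $a_t(\emptyset)=cp$, and every other step has $a_t(\emptyset)\ge0$. Hence, by Lemma~\ref{lem:search} and~\eqref{eq:good1},
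\begin{align*}
|S_\tau|=M_\tau(\emptyset)+\sum_{t\le\tau}a_t(\emptyset)
&\ge-\frac{\eps m}8+cp\bigl(D|S_\tau|-n^{k-2j}\Phi\bigr)\\
&\ge\Bigl(1+\frac\eps2\Bigr)|S_\tau|-\frac{\eps m}4 .
\end{align*}
It follows that $|S_\tau|\le m/2$. The family $S\setminus S_\tau$ therefore has at least $m/2=\Omega(\eps n^j)$ members, and by Lemma~\ref{lem:search} it lies in one component. \qed

\section{Concluding remarks}

It was conjectured in~\cite{CKP} that, for $p=(1+\eps)p_{k,j}$, the condition $\eps^3n^j\to\infty$ alone guarantees a unique largest component of size $\Omega(\eps n^j)$. For $j\le3$ this condition implies $\eps n\to\infty$, so Theorem~\ref{thm:main} gives the conjectured size in the whole range. Theorem~\ref{thm:old} does so for $j\le2$.

For $j\ge4$ the conjecture cannot hold exactly as stated. Take $\eps=1/n$, so that $\eps^3n^j\to\infty$. By~\eqref{eq:rate} we have $\lambda\le(1+1/n)(1-4/n)\le1-3/n$, and Lemma~\ref{lem:sub} shows that a.a.s.\ all components have size $O(n^2\log n)=o(\eps n^j)$. Thus the term $n^{-1}$ in the hypothesis $\eps=\omega(n^{-1}+n^{-j/3})$ cannot be replaced by one of smaller order. A narrower window would have to be centred at a more accurate threshold than $p_{k,j}$.

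Finally, our proof shows that (b) fails with probability $O\bigl((\eps n)^{-1}+(\eps^3n^j)^{-1}\bigr)$. It does not recover the bounded degree lemma itself, and it does not address the asymptotic size or the uniqueness of the largest component. It would be interesting to know whether mean square estimates can extend the results of~\cite{CKK18,CKK19} on these two questions to the full range of Theorem~\ref{thm:main}.

\end{document}
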